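# Equivariant periodic cyclic homology without Haar functionals or modular pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voigt proved that equivariant periodic cyclic homology for bornological quantum groups is homotopy invariant, stable and excisive. We extend this theorem to every $\mathbb Q$-linear monoidal category with a trace functor, and strengthen stability to Morita invariance for non-unital algebras. Voigt's theory then extends to all Hopf algebras with bijective antipode in characteristic zero. We also prove Baaj–Skandalis duality without the modular pair that was previously required, and excision in periodic Hopf-cyclic theory without H-unitality.

## 1. Results

### 1.1. What was known

For a bornological quantum group $H$, Voigt [V1] defined bivariant groups $HP^H_*(A,B)$. The definition uses the double crossed product $A\rtimes H\rtimes\hat H$, and hence the Haar functional. His main theorem gives homotopy invariance, stability and excision in both variables [V1, §8]. He remarks that the definition could be adapted to Hopf algebras, but does not carry this out.

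The strongest related results that I know are the following.

* Cortiñas and Valqui [CV] extended Cuntz–Quillen excision [CQ] to $\mathbb Q$-linear categories with a *symmetric* tensor product. This does not cover the equivariant theory, where there is no symmetry and the differential does not square to zero.
* Pagliuca and Voigt [PV] proved Voigt's three properties for ample groupoids.
* Morita invariance was proved by Cuntz [Cu] for ordinary non-unital algebras. Shapiro [Sh] proved it for cyclic cohomology with coefficients of *unital* algebras in monoidal categories.
* Voigt [V2] proved Baaj–Skandalis duality for quantum groups *with a modular pair*, which his construction uses in an essential way. By Halbig and Krähmer [HK], even finite-dimensional Hopf algebras can lack such a pair.
* Kaygun and Khalkhali [KK] proved excision in Hopf-cyclic theory under H-unitality and further homological assumptions. They conjectured periodic versions modelled on the Cuntz–Quillen theorem, which needs no H-unitality.

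### 1.2. Definitions

Categories are additive, $\mathbb Q$-linear and idempotent complete. Functors and tensor products are additive. We suppress associators, and formulas with elements abbreviate morphisms.

Let $\mathcal C$ be a monoidal category; no braiding or duals are assumed. Algebras in $\mathcal C$ need not be unital, and $A^+=\mathbf 1\oplus A$. An extension of algebras is *split* if it splits in $\mathcal C$. A *Morita context* is an algebra of matrix form $\left(\begin{smallmatrix}A&U\\V&B\end{smallmatrix}\right)$. Its *pairings* are the products $U\otimes V\to A$ and $V\otimes U\to B$.

Let $\mathcal D$ be a category with an automorphism $T$ of its identity functor. A *trace* is a functor $F:\mathcal C\to\mathcal D$ with natural isomorphisms $\tau_{U,V}:F(U\otimes V)\to F(V\otimes U)$ satisfying
$$\tau_{W\otimes U,V}\,\tau_{U\otimes V,W}=\tau_{U,V\otimes W},\qquad \tau_{\mathbf 1,V}=T.\tag{1}$$
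It is *cyclic* if $T=1$. Cyclic traces are the trace functors of [Ka]; see also [HKS].

For an algebra $(A,\mu)$ put
$$C_n(A)=F(A^{\otimes(n+1)}),\qquad d=F(\mu\otimes1),\qquad t=(-1)^n\tau_{A^{\otimes n},A}.$$
This is a paracyclic object with $t^{n+1}=T$. Our paracyclic objects have no degeneracies. The operators
$$b=\sum_{i=0}^{n}t^idt^{-i},\qquad b'=\sum_{i=0}^{n-1}t^idt^{-i},\qquad N=\sum_{i=0}^nt^i$$
satisfy the usual identities $b^2=b'^2=0$, $b(1-t)=(1-t)b'$, $b'N=Nb$ and $(1-t)N=1-T$. For an ideal $K\subset A$ write $C(A:K)=\ker(C(A)\to C(A/K))$.

For sequences $X=(X^j)_{j\ge0}$ and $Y=(Y^i)_{i\ge 0}$ of $\mathbb Z/2$-graded objects of $\mathcal D$, put
$$\operatorname{Hom}(X,Y)=\prod_i\bigoplus_j\mathcal D(X^j,Y^i).$$
These are the morphisms between the associated pro-objects $(\bigoplus_{j\le n}X^j)_n$. A *paracomplex* is such an $X$ with an odd endomorphism $\partial$ satisfying $\partial^2=1-T$.

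Since $T$ is central, $\operatorname{Hom}(X,Y)$ is a complex. As usual, a chain map is a homotopy equivalence if and only if its cone is contractible. Degreewise split exact sequences give six-term exact sequences for $H_*\operatorname{Hom}$ in both variables.

A paracyclic object $M$ with $t^{n+1}=T$ gives a paracomplex $X(M)$. Its term $X^n=M_n\oplus M_{n-1}$ has parity $n$, and
$$\partial(x,y)=\big(bx+(1-t)y,\,-b'y\big)+(0,Nx)\in X^{n-1}\oplus X^{n+1}.$$
We write $X(A)=X(C(A))$.

### 1.3. What is new

**Theorem A.** *Let $F:\mathcal C\to\mathcal D$ be any trace.*

1. *If $f_z=\sum_{i=0}^rz^if^{(i)}:A\to B$ is a homomorphism for all $z\in\mathbb Q$, then $X(f_0)$ and $X(f_1)$ are homotopic.*
2. *For a split extension $K\to E\to Q$ with $K^2=0$, the map $X(E)\to X(Q)$ is a homotopy equivalence.*
3. *A Morita context whose pairings are split epimorphisms induces a homotopy equivalence $X(A)\simeq X(B)$.*
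4. *For every split extension $K\to E\to Q$, the map $X(K)\to X(C(E:K))$ is a homotopy equivalence. Hence excision holds in both variables.*

Now let $H$ be either a bornological quantum group, or a Hopf algebra with bijective antipode over a field $k$ of characteristic zero. In the first case $k=\mathbb C$, modules are essential, maps are bounded and tensor products are completed. A surjection or extension is *admissible* if it has a linear section, not necessarily equivariant. In the second case this is automatic.

We use the trace $F(V)=H\otimes V$ with values in anti-Yetter–Drinfeld modules, recalled in §5. For an $H$-algebra $A$, let
$$\tilde A=H\otimes A,\qquad (x\otimes a)(y\otimes a')=\epsilon(y)\,x\otimes aa',$$
with the diagonal action. Define
$$HP^H_*(A,B)=H_*\operatorname{Hom}(X(\tilde A),X(\tilde B)).\tag{2}$$

**Theorem B.** *In both variables, the theory (2) is homotopy invariant, invariant under admissible square-zero extensions, and invariant under Morita contexts with admissible surjective pairings. It satisfies excision in both variables for all admissible extensions. For bornological quantum groups it agrees with Voigt's theory, compatibly with composition products.*

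Homotopies are smooth in the bornological case and polynomial in the algebraic case. The theorem covers $U(\mathfrak g)$, $U_q(\mathfrak g)$ and the Connes–Moscovici Hopf algebras, since no Haar functional is required.

**Theorem C.**

1. *For every bornological quantum group there is a natural isomorphism, compatible with composition products,*
$$HP^H_*(A,B)\cong HP^{\hat H}_*(A\rtimes H,B\rtimes H).$$
2. *For every Hopf algebra as above, $HP^H_*(A,k)\cong HP^*(A\rtimes H)$.*

The last theorem also covers extensions that do not split. Write $\mathsf S$ for Connes' periodicity operator.

**Theorem D.** *Let $F$ be a cyclic trace with values in an abelian category, and let $K\to E\to Q$ be an extension. Assume one of the following:*

* **(S)** *the extension is split;*
* **(E)** *$\mathcal C$ is abelian, and $\otimes$ and $F$ are exact.*

*Then $C(K)\to C(E:K)$ induces isomorphisms of the pro-objects $(HC_{i+2m},\mathsf S)_m$ for $i=0,1$.*

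Section 7 applies this to the problem of Kaygun and Khalkhali. It also shows that the conclusion can fail when neither hypothesis holds.

There are three main new ingredients. Theorem 2.1 reduces homotopy equivalences of paracomplexes to cohomology of vector spaces. The algebra $\tilde A$ replaces the double crossed product. Lemma 6.1 identifies the paracyclic objects of $\tilde A$ and $A\rtimes H$.

## 2. A detection theorem

A functor $G:\mathcal D^{op}\to\mathrm{Vect}_{\mathbb Q}$ with $G(T)=1$ turns a paracomplex $X$ into an ordinary $\mathbb Z/2$-graded complex $G(X)=\bigoplus_jG(X^j)$.

**Theorem 2.1.** *If $G(X)$ is acyclic for every such $G$, then $X$ is contractible. Hence a chain map $f$ is a homotopy equivalence if every $G(f)$ is a quasi-isomorphism.*

We use the classical fact that a countably presented flat module has projective dimension at most one [La]. Step 1 is a countable case of the periodicity theorem of Benson and Goodearl [BG].

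*Proof.* Put $w=1-T$ and $\bar{\mathcal D}(U,V)=\mathcal D(U,V)/w\mathcal D(U,V)$.

*Step 1: a contraction modulo $w$.* Let $\Lambda$ be the unitalization of the $\mathbb Q$-algebra $\bigoplus_{i,j}\bar{\mathcal D}(X^j,X^i)$, and let $e_j\in\Lambda$ be the identity of $X^j$. The left module $Y=\bigoplus_j\Lambda e_j$ is countably generated and projective, and
$$\operatorname{End}_\Lambda(Y)^{op}=\prod_i\bigoplus_j\bar{\mathcal D}(X^j,X^i)=\operatorname{End}(X)/w\operatorname{End}(X).$$
So $\partial$ makes $Y$ a $\mathbb Z/2$-graded complex. For a right $\Lambda$-module $M$, the functor
$$G(V)=M\otimes_\Lambda\bigoplus_i\bar{\mathcal D}(V,X^i)$$
satisfies $G(T)=1$ and $G(X)=M\otimes_\Lambda Y$. Thus $M\otimes_\Lambda Y$ is acyclic for all $M$.

In particular $Y$ is acyclic, and its cycle modules fit into exact sequences
$$0\to Z_i\to Y_i\to Z_{i+1}\to0\qquad(i\in\mathbb Z/2).$$
Unrolling $Y$ gives a projective resolution of each $Z_i$. Hence $\operatorname{Tor}_1(M,Z_i)=0$ for all $M$. So both $Z_i$ are flat and countably presented, and have projective dimension at most one. The displayed sequences now show that both are projective. Therefore $Y$ is contractible.

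*Step 2: lifting.* Lift a contraction to an odd $h\in\operatorname{End}(X)$. Then $[\partial,h]=1-wg$ for some even $g$. Thus $wg$ is a chain map homotopic to $1$, and so is $(wg)^2$.

The map $v=wg^2$ is a chain map, because $[\partial,v]=[\partial,wg]g+g[\partial,wg]=0$. Consequently
$$(wg)^2=wv=[\partial,\tfrac12\partial v].$$
So the identity is null-homotopic. For the second assertion, apply this to the cone of $f$. ∎

## 3. Proof of Theorem D

We follow the strategy of Cuntz and Quillen [CQ], which combines the theorems of Goodwillie [Go] and Wodzicki [Wo]. We prove each step using only cyclic rotations of tensor factors. In case (S), all ideals considered are direct summands in $\mathcal C$.

Let $\mathcal A$ be the target of $F$. Enlarging the universe if necessary, replace $\mathcal C$ and $\mathcal A$ by their ind-completions. The data $\otimes$, $F$ and $\tau$ extend, hypotheses (S) and (E) persist, and $\mathcal A\to\operatorname{Ind}\mathcal A$ is exact and faithful. So we may assume that $\mathcal C$ has direct sums and that $\otimes$ preserves them.

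We use the following standard facts about a cyclic object $M$. They follow from the cyclic bicomplex and need no degeneracies [Lo, §§2.1–2.2].

* $HC_n(M)=H_n(M^\lambda,b)$, where $M^\lambda=M/(1-t)M$ is exact in $M$.
* $\mathsf S$ vanishes on the image of $H_n(M,b)\to HC_n(M)$.
* Short exact sequences give long exact sequences compatible with $\mathsf S$.

Call a morphism an *equivalence* if it induces isomorphisms of both pro-objects $(HC_{i+2m},\mathsf S)_m$. Call $M$ *negligible* if both vanish. This means that for every $n$, some $\mathsf S^m:HC_{n+2m}(M)\to HC_n(M)$ is zero. Since $\operatorname{Pro}\mathcal A$ is abelian, the five lemma applies to equivalences.

### 3.1. Square-zero extensions

Let $B\ltimes B$ be the trivial square-zero extension of an algebra $B$ by the bimodule $B$. Grade $C(B\ltimes B)$ by the number of factors from the second summand, and let $C'(B)$ be the part of weight one. Thus $C'_n(B)=\bigoplus_{i=0}^nC_n(B)$, where the index marks one tensor factor. Forgetting the mark is a morphism $\nabla:C'(B)\to C(B)$. These definitions make sense for any trace.

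**Lemma 3.1.** *$\mathsf S=0$ on $HC_*(C'(B))$.*

*Proof.* The summands with the mark in position $0$ form a $b$-subcomplex. The operator $t$ permutes the $n+1$ summands cyclically and $t^{n+1}=1$. So this subcomplex maps isomorphically onto $C'(B)^\lambda$. Hence $H_n(C'(B),b)\to HC_n(C'(B))$ is an epimorphism. ∎

**Lemma 3.2.** *If $K\subset A$ is an ideal with $K^2=0$, then $C(A)\to C(A/K)$ is an equivalence.*

*Proof.* Let $\mathrm{Fil}^q\subset C(A)$ be spanned by the tensors with at least $q$ factors in $K$. Then $\mathrm{Fil}^1=C(A:K)$. The quotient $\mathrm{gr}^q$ is the weight $q$ summand of $C(B)$, where $B=(A/K)\ltimes K$.

The projection $D:B\to K\subset B$ is a derivation, so $(1,D):B\to B\ltimes B$ is a homomorphism. The composite
$$C(B)\to C(B\ltimes B)\to C'(B)\xrightarrow{\nabla}C(B)$$
is multiplication by $q$ in weight $q$. So for $q\geq1$, the object $\mathrm{gr}^q$ is a retract of $C'(B)$ and is negligible.

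It follows that every $\mathrm{Fil}^1/\mathrm{Fil}^{n+2}$ is negligible. Since $\mathrm{Fil}^{n+2}$ vanishes in degrees at most $n$, the object $HC_n(\mathrm{Fil}^1)$ embeds in $HC_n(\mathrm{Fil}^1/\mathrm{Fil}^{n+2})$. Hence $\mathrm{Fil}^1$ is negligible. ∎

### 3.2. Ideals in tensor algebras

Let $K\to E\to Q$ be an extension, let $R=\bigoplus_{n\ge1}E^{\otimes n}$ be the tensor algebra, and let $J=\ker(R\to Q)$. For an algebra $A$ write $\operatorname{Bar}(A)=(A^{\otimes m},b')_{m\ge1}$.

**Lemma 3.3.** *There are ideals $J=J_1\supset J_2\supset\cdots$ of $R$, with $J_pJ_q\subset J_{p+q}$, such that:*

* *in case (S), the inclusions split and $\operatorname{Bar}(J_{2p})\to\operatorname{Bar}(J_p)$ is null-homotopic;*
* *in case (E), the tower $(H_m\operatorname{Bar}(J_p))_p$ is pro-zero for every $m$.*

Case (S) follows [CQ]. Case (E) is in the spirit of the pro-unitality results in [Mo].

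*Proof.* For a right $R$-module $L$ and a left $R$-module $M$, consider the two-term complex
$$P(L,M)=[L\otimes E\otimes M\to L\otimes M],\qquad l\otimes e\otimes m\mapsto le\otimes m-l\otimes em.$$
The complex $P(R^+,M)$ is a resolution of $M$ that splits in $\mathcal C$. Indeed, the component $R\otimes M\to R\otimes M$ of its differential is the identity minus an operator lowering tensor length, and so is invertible. Symmetrically, $P(L,R^+)$ resolves $L$.

*Case (S).* Take $M=Q^+$. The resolution identifies $J$ with the kernel of the component
$$R^+\otimes E\otimes Q^+\to R^+\otimes Q$$
of the differential. A splitting $E=K\oplus Q$ gives $E\otimes Q^+=Q\oplus V$ with $V=K\oplus(E\otimes Q)$. On the summand $R^+\otimes Q$ the displayed map is $-1$. Hence $J\cong R^+\otimes V$ as a left module.

The inclusion $\iota:R^+\otimes V\to R^+$ splits in $\mathcal C$. Put $J_p=R^+\otimes V^{\otimes p}$, embedded in $J_{p-1}$ by $\iota\otimes1$. Its embedding in $R^+$ is given by multiplication, so it is a left ideal. By induction it is a right ideal:
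$$J_{p+1}R^+=J_pVR^+\subset J_pJ=J_pR^+V\subset J_{p+1}.$$
It follows that $J_pJ_q\subset J_{p+q}$.

The evident map $\gamma:J_{2p}=J_p\otimes V^{\otimes p}\to J_p\otimes J_p$ is left $R$-linear, and $\mu\gamma$ is the inclusion. Therefore $(-1)^{m-1}1^{\otimes(m-1)}\otimes\gamma$ is the required homotopy.

*Case (E).* Let $J_p$ be the image of the multiplication $J^{\otimes p}\to R$. The differential of $P(L,J_p)\subset P(L,R^+)$ is a monomorphism for every $L$. Apply $P(-,J_p)$ to $0\to J_p\to R^+\to R^+/J_p\to0$. This shows that $H_0P(J_p,J_p)\to J_p$ is a monomorphism. So we have an exact sequence of left modules
$$0\to J_p\otimes E\otimes J_p\to J_p\otimes J_p\to J_{2p}\to0.\tag{3}$$

For a left $J_p$-module $M$, let $H^p_m(M)$ be the homology of $(J_p^{\otimes m}\otimes M,b')_{m\ge0}$. We show by induction on $m$ that the tower $H^p_m(J_p)=H_{m+1}\operatorname{Bar}(J_p)$ is pro-zero. For $m=0$ it is $J_p/J_{2p}$, which is pro-zero.

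For $m>0$, sequence (3) gives an exact sequence of towers
$$H^p_m(J_p\otimes J_p)\to H^p_m(J_{2p})\to H^p_{m-1}(J_p)\otimes E\otimes J_p.$$
The last tower is pro-zero by induction, so the first map is a pro-epimorphism. The map $H^p_m(J_{2p})\to H^p_m(J_p)$ is also a pro-epimorphism, because the transition map from level $2p$ factors through it. Their composite is zero, since it factors through $H^p_m(J_p^+\otimes J_p)=0$. This completes the induction. ∎

Let $A$ be a subalgebra with $J\subset A\subset R$. Put $\beta(A,J_p)=C(A:J_p)/C(J_p)$.

**Lemma 3.4.** *For every $n$, the tower $(HC_n(\beta(A,J_p)))_p$ is pro-zero.*

*Proof.* Filter $C(A)$ increasingly: in step $q$, at most $q$ factors are allowed in $A$ and the others lie in $J_p$. The associated graded object is $C(J_p\oplus W_p)$, where $W_p=A/J_p$ and every product involving $W_p$ is zero.

The induced quotient $\mathrm{gr}_q\beta$, for $q\ge1$, is the sum over the words with exactly $q$ letters $W_p$ and at least one letter $J_p$. Only finitely many $q$ affect a given degree, independently of $p$. So it suffices to treat each $\mathrm{gr}_q\beta$.

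Let $L\subset\mathrm{gr}_q\beta$ consist of the words beginning with $W_p$. On $L$ we have $b=b'$. The operator $b'$ preserves the type of the first letter, so the projection $\mathrm{pr}_L$ commutes with $b'$. Since $b'N=Nb$, we get a chain map
$$\tfrac1q\,\mathrm{pr}_LN:(\mathrm{gr}_q\beta)^\lambda\to L.$$
Exactly $q$ rotations of each word begin with $W_p$. So this map is a section of $L\to(\mathrm{gr}_q\beta)^\lambda$, and it is natural in $p$.

Up to a shift, $L$ is obtained by applying $F$ to a finite sum of complexes
$$W_p\otimes B_1\otimes\cdots\otimes W_p\otimes B_q.$$
Here $W_p$ has degree one, each $B_i$ is $\mathbf 1$ or $\operatorname{Bar}(J_p)$, and at least one is $\operatorname{Bar}(J_p)$.

In case (S), the transition from $2p$ to $p$ is null-homotopic by Lemma 3.3. In case (E), the exact functors $\otimes$ and $F$ commute with homology, so Lemma 3.3 shows that the homology is pro-zero in each degree. In both cases the retract $(\mathrm{gr}_q\beta)^\lambda$ has pro-zero homology in each degree. ∎

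**Lemma 3.5.** *$C(J)\to C(A:J)$ is an equivalence.*

*Proof.* Put $M_p=C(A:J_p)/C(J:J_p)$. We must show that $M_1$ is negligible. There are exact sequences
$$0\to\beta(J,J_p)\to\beta(A,J_p)\to M_p\to0.$$
Given $n$, Lemma 3.4 therefore provides $p$ such that $HC_n(M_p)\to HC_n(M_1)$ is zero.

By repeated use of Lemma 3.2, the maps $C(A/J_p)\to C(A/J)$ and $C(J/J_p)\to0$ are equivalences. By the five lemma, so is $M_p\to M_1$. Hence the image of some $\mathsf S^m:HC_{n+2m}(M_1)\to HC_n(M_1)$ lies in the image of $HC_n(M_p)$, which is zero. ∎

*Proof of Theorem D.* Keep $J=\ker(R\to Q)$ and put $I=\ker(R\to E)$, so that $J/I=K$. Lemma 3.5 also applies to $I$, by using the extension $0\to E\to E$. Consider the diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&C(J:I)&\to&C(J)&\to&C(K)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&C(R:I)&\to&C(R:J)&\to&C(E:K)&\to&0.
\end{array}$$
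The middle arrow is an equivalence by Lemma 3.5. So is the left arrow, because $C(I)$ maps by an equivalence to both its source and its target. Hence the right arrow is an equivalence. ∎

## 4. Proof of Theorem A

Let $G$ be as in Theorem 2.1. Then $GF$ is a cyclic trace with values in the abelian category $\mathrm{Vect}_{\mathbb Q}^{op}$. The cohomology of $G(X(M))$ is $\varinjlim_m HC^{*+2m}(GM)$. So $X(f)$ is a homotopy equivalence whenever every $G(f)$ is an equivalence in the sense of §3.

Parts (2) and (4) now follow from case (S) of Lemma 3.2 and Theorem D. In the same way, Lemma 3.1 shows that
$$X(C'(B))\text{ is contractible for every trace.}\tag{4}$$

*Part (1).* The pair $(f_z,\frac{d}{dz}f_z)$ is a homomorphism $A\to B\ltimes B$. It induces morphisms $\psi_z:C(A)\to C'(B)$, polynomial in $z$ in each degree, with $\nabla\psi_z=\frac d{dz}C(f_z)$. Hence
$$C(f_1)-C(f_0)=\nabla\int_0^1\psi_z\,dz.\tag{5}$$
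This factors through $C'(B)$, so it induces a null-homotopic map by (4).

*Part (3).* We use a rotation lemma.

**Lemma 4.1.** *Let $\nu:U\otimes V\otimes U\to U$ satisfy $\nu(\nu\otimes1\otimes1)=\nu(1\otimes1\otimes\nu)$. Give $U\otimes V$ the product $\nu\otimes1$ and $V\otimes U$ the product $1\otimes\nu$. Then $C(U\otimes V)\cong C(V\otimes U)$.*

*Proof.* Use $\tau$ to move the last factor $V$ to the front. This commutes with $d$ by naturality. It commutes with $t$ in positive degrees, because by (1) both composites move the last block $V\otimes U\otimes V$ to the front. In degree zero, $t=T$ is central. ∎

For a Morita context, take $\nu$ to be the triple product. The pairings are then homomorphisms. Their kernels have square zero, because
$$(u\otimes v)(u'\otimes v')=(uv)u'\otimes v',\qquad (v\otimes u)(v'\otimes u')=v\otimes u(v'u').$$
Part (2) and Lemma 4.1 give $X(A)\simeq X(U\otimes V)\cong X(V\otimes U)\simeq X(B)$. ∎

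## 5. Proof of Theorem B

For quantum groups we use Sweedler notation as in [V1]. We identify right $H$-coactions with essential $\hat H$-actions by $f\cdot m=f(m_{(1)})m_{(0)}$ [V1, Theorem 3.2].

**The trace.** Let $\mathcal C$ be the category of $H$-modules. As in [V1, §6], $F(V)=H\otimes V$ is an anti-Yetter–Drinfeld module with action and coaction
$$r\cdot(x\otimes v)=r_{(3)}xS(r_{(1)})\otimes r_{(2)}v,\qquad x\otimes v\mapsto(x_{(1)}\otimes v)\otimes x_{(2)}.$$
Let $\mathcal D$ consist of the direct summands of these modules, with the maps that are $H$-linear and colinear. Define
$$\tau(x\otimes u\otimes v)=x_{(2)}\otimes S^{-1}(x_{(1)})v\otimes u.$$
This map is invertible and colinear, and it satisfies the first identity in (1) by coassociativity. It is $H$-linear, since
$$\tau(r\cdot(x\otimes u\otimes v))=r_{(6)}x_{(2)}S(r_{(1)})\otimes r_{(2)}S^{-1}(x_{(1)})S^{-1}(r_{(5)})r_{(4)}v\otimes r_{(3)}u=r\cdot\tau(x\otimes u\otimes v).$$
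The operator $T=\tau_{\mathbf 1,V}$ commutes with all morphisms of $\mathcal D$. For quantum groups this is [V1, Proposition 5.5]. For Hopf algebras it follows from the formula $T(m)=S^{-1}(m_{(1)})\cdot m_{(0)}$. So $F$ is a trace.

**Projectivity.** Projective will mean projective relative to admissible surjections. The isomorphisms
$$x\otimes v\mapsto x_{(1)}\otimes S(x_{(2)})v,\qquad u\otimes x\mapsto S^{-1}(x_{(1)})u\otimes x_{(2)}$$
trivialize the actions on $U$ and $V$ in $U\otimes H\otimes V$. Hence every such module is projective; compare [V1, Lemma 3.3].

The homomorphism $\epsilon\otimes1:\tilde A\to A$ is admissible and has square-zero kernel. By Theorem A(2),
$$X(\tilde A)\to X(A)\text{ is a homotopy equivalence if $A$ is a projective module.}\tag{6}$$

**Excision and square-zero extensions.** If $K\to E\to Q$ is admissible, then $\tilde K\to\tilde E\to\tilde Q$ splits in $\mathcal C$, because $\tilde Q$ is projective. Apply Theorem A(2) and A(4).

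**Homotopy invariance.** Let $\mathcal O$ be $C^\infty[0,1]$ or $k[z]$. A homotopy $A\to B\otimes\mathcal O$ induces a homotopy $\tilde A\to\tilde B\otimes\mathcal O$. The family $\psi_z$ of §4 is then given by morphisms $C_n(\tilde A)\to C'_n(\tilde B)\otimes\mathcal O$. So it can be integrated, and (4) and (5) apply.

**Morita invariance.** Apply Lemma 4.1 to the objects $H\otimes U$ and $V$, with
$$\nu(x\otimes u\otimes v\otimes y\otimes u')=\epsilon(y)\,x\otimes uvu'.$$
The resulting algebras are $\widetilde{U\otimes V}$ and $B'=V\otimes H\otimes U$. The homomorphisms $U\otimes V\to A$ and $B'\to B$ are admissible surjections with square-zero kernels. The module $B'$ is projective. Square-zero invariance and (6) give
$$X(\tilde A)\simeq X(\widetilde{U\otimes V})\cong X(B')\simeq X(\widetilde{B'})\simeq X(\tilde B).$$
This chain of equivalences is natural in the context.

**Stability.** Let $\omega:W\otimes W\to k$ be a nonzero equivariant pairing. Voigt's algebra $l(\omega;A)=W\otimes A\otimes W$ lies in a Morita context with $A$, with $U=A\otimes W$ and $V=W\otimes A^+$. The products contract adjacent copies of $W$ by $\omega$. Both pairings are admissible surjections. Hence $X(\widetilde{l(\omega;A)})\simeq X(\tilde A)$, naturally in $A$.

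**Comparison with Voigt's definition.** Let $H$ be a bornological quantum group. We use three facts from [V1].

* By the formulas for $b_H$ and $B_H$ in §6 there, our $X(A)$ is pro-isomorphic to the Hodge tower $\theta\Omega_H(A)$.
* $\theta\Omega_H(A)$ is homotopy equivalent to $X_H(\mathcal TA)$ (Theorem 6.9).
* $A\rtimes H\rtimes\hat H\cong l(\omega;A)$ for a nonzero pairing $\omega$ on the regular module $W=H$ (Proposition 3.7).

This last algebra is a projective module. So (6) and stability give
$$X_H(\mathcal T(A\rtimes H\rtimes\hat H))\simeq X(l(\omega;A))\simeq X(\tilde A).$$
Voigt's groups are the homology of the Hom complexes between the paracomplexes on the left. They therefore agree with (2), compatibly with composition. ∎

## 6. Proof of Theorem C

### 6.1. An isomorphism of paracyclic objects

For a right $H$-comodule $W$, let $F'(W)=H\otimes W$. Give it the action by left multiplication on $H$ and the coaction
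$$s\otimes w\mapsto(s_{(2)}\otimes w_{(0)})\otimes s_{(3)}w_{(1)}S(s_{(1)}).\tag{7}$$
Define natural maps
$$\tau'(s\otimes w\otimes w')=sS^{-1}(w'_{(1)})\otimes w'_{(0)}\otimes w.\tag{8}$$
For an $H$-module $V$, let $\Phi V=V\otimes H$ with coaction $1\otimes\Delta$. Thus $\Phi A=A\rtimes H$ as a comodule. The product of $A\rtimes H$ and $\tau'$ define operators $d$ and $t$ on the spaces $F'((A\rtimes H)^{\otimes(n+1)})$.

**Lemma 6.1.** *For both kinds of $H$ there are natural, $H$-linear and colinear isomorphisms*
$$F'((A\rtimes H)^{\otimes(n+1)})\cong C_n(\tilde A)$$
*that commute with $d$ and $t$.*

*Proof.* Write $[v]=1\otimes v$, so that $s\cdot[v]=s_{(1)}\otimes s_{(2)}v\in H\otimes V$. If $H$ is not unital, this is only notation: every bracket below is acted on by an element of $H$. Define
$$m:\Phi V\otimes\Phi V'\to\Phi(V\otimes H\otimes V'),\qquad (v\otimes x)\otimes(v'\otimes y)\mapsto(v\otimes x_{(1)}\cdot[v'])\otimes x_{(2)}y,$$
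$$\Theta:F'(\Phi V)\to F(H\otimes V),\qquad s\otimes v\otimes x\mapsto s\cdot(x\otimes[v])=s_{(4)}xS(s_{(1)})\otimes s_{(2)}\otimes s_{(3)}v.$$
Both maps are natural. They are isomorphisms, being composites of the invertible maps $s\otimes v\mapsto s_{(1)}\otimes s_{(2)}v$ and $s\otimes x\mapsto s_{(2)}\otimes xS(s_{(1)})$.

The map $m$ is colinear. It is also associative: both ways of applying it to $(v\otimes x)\otimes(v'\otimes y)\otimes(v''\otimes z)$ give
$$(v\otimes x_{(1)}\cdot[v']\otimes x_{(2)}y_{(1)}\cdot[v''])\otimes x_{(3)}y_{(2)}z.$$
The map $\Theta$ is clearly $H$-linear. The coaction sends $\Theta(s\otimes v\otimes x)$ to
$$\Theta(s_{(2)}\otimes v\otimes x_{(1)})\otimes s_{(3)}x_{(2)}S(s_{(1)}),$$
so $\Theta$ is colinear by (7).

Put $V_n=A\otimes(H\otimes A)^{\otimes n}$. Iterating $m$ gives $(\Phi A)^{\otimes(n+1)}\cong\Phi V_n$. Then $\Theta$ identifies $F'(\Phi V_n)$ with $F(H\otimes V_n)=C_n(\tilde A)$.

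Let $\mu_\epsilon=\mu(1\otimes\epsilon\otimes1):A\otimes H\otimes A\to A$. The product of $A\rtimes H$ is $\Phi(\mu_\epsilon)\,m$, and the product of $\tilde A$ is $1\otimes\mu_\epsilon$. So our isomorphisms commute with $d$ by naturality.

For $t$ in positive degrees, it suffices by associativity of $m$ to prove $\tau\Theta m=\Theta m\tau'$. Here $\tau$ exchanges the blocks $H\otimes V$ and $H\otimes V'$. For $\xi=s\otimes(v\otimes x)\otimes(v'\otimes y)$ we compute
$$\begin{aligned}
\tau\Theta m(\xi)&=s\cdot\tau\big(x_{(2)}y\otimes[v]\otimes x_{(1)}\cdot[v']\big)\\
&=s\cdot\big(xy_{(2)}\otimes S^{-1}(y_{(1)})\cdot[v']\otimes[v]\big),\\[2pt]
\Theta m\tau'(\xi)&=sS^{-1}(y_{(3)})\cdot\big(y_{(2)}x\otimes[v']\otimes y_{(1)}\cdot[v]\big)\\
&=s\cdot\big(S^{-1}(y_{(3)})y_{(2)}xy_{(6)}\otimes S^{-1}(y_{(5)})\cdot[v']\otimes S^{-1}(y_{(4)})y_{(1)}\cdot[v]\big)\\
&=s\cdot\big(xy_{(2)}\otimes S^{-1}(y_{(1)})\cdot[v']\otimes[v]\big).
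\end{aligned}$$
In degree zero,
$$\Theta t(s\otimes v\otimes x)=sS^{-1}(x_{(2)})\cdot(x_{(1)}\otimes[v])=s\cdot\big(x_{(2)}\otimes S^{-1}(x_{(1)})\cdot[v]\big)=T\Theta(s\otimes v\otimes x).\qquad∎$$

### 6.2. Proof of Theorem C(1)

Let $\phi$ be the left Haar functional and $\delta$ the modular element, so that $(\phi\otimes1)\Delta=\phi(\cdot)\delta$. Put $\phi_s(h)=\phi(sh)$. By [V1, §2], both $s\mapsto\phi_s$ and $s\mapsto\phi(\,\cdot\,s)$ are isomorphisms $H\to\hat H$. Hence there is a bijection $\sigma$ of $H$ with $\phi(rh)=\phi(h\sigma(r))$.

Let $\hat F(W)=\hat H\otimes W$ be the trace of §5 for $\hat H$, with rotation $\hat\tau$. Identify $F'(W)$ with $\hat F(W)$ by $s\otimes w\mapsto\phi_s\otimes w$. We compare the structures on the two sides.

*Rotation.* For $g=\phi_s$ we have $g_{(1)}(y)\,g_{(2)}=\phi_{sy}$. Therefore
$$\hat\tau(\phi_s\otimes w\otimes w')=\phi_{sS^{-1}(w'_{(1)})}\otimes w'_{(0)}\otimes w,$$
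which is (8).

*The action of $H$.* On $\hat F(W)$ it is given by $(r\rightharpoonup g)(h)=g(hr)$. We have $\sigma(r)\rightharpoonup\phi_s=\phi_{rs}$. So $\sigma(r)$ acts on $\hat F(W)$ as $r$ acts on $F'(W)$.

*The action of $\hat H$.* By definition $f\cdot(g\otimes w)=f_{(3)}gS(f_{(1)})\otimes f_{(2)}\cdot w$. Evaluating the first factor at $h\in H$ gives
$$f\big(S(h_{(3)})w_{(1)}h_{(1)}\big)\,g(h_{(2)})\,w_{(0)}.$$
Left invariance of $\phi$ and the definition of $\delta$, applied to $sh$, give
$$\phi(sh_{(2)})\,h_{(1)}\otimes h_{(3)}=\phi(s_{(2)}h)\,S(s_{(1)})\otimes S^{-1}(s_{(3)})\delta.$$
Consequently
$$f\cdot(\phi_s\otimes w)=f\big(\delta^{-1}s_{(3)}w_{(1)}S(s_{(1)})\big)\,\phi_{s_{(2)}}\otimes w_{(0)}.$$
By (7), $f$ acts on $\hat F(W)$ as $f(\delta^{-1}\,\cdot\,)$ acts on $F'(W)$.

The maps $\sigma$ and $f\mapsto f(\delta^{-1}\,\cdot\,)$ are bijections of $H$ and $\hat H$, independent of $W$. So a bounded linear map $F'(W)\to F'(W')$ commutes with both actions if and only if the corresponding map $\hat F(W)\to\hat F(W')$ does.

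Write $\hat X$ for the paracomplexes formed with $\hat F$. Lemma 6.1 now gives an isomorphism of complexes
$$\operatorname{Hom}(X(\tilde A),X(\tilde B))\cong\operatorname{Hom}(\hat X(A\rtimes H),\hat X(B\rtimes H)).$$
It is natural and respects composition.

Finally, the Fourier transform identifies the $\hat H$-module $H$ with the regular module $\hat H$. So $A\rtimes H$ and $B\rtimes H$ are projective $\hat H$-modules. By (6) for $\hat H$, the right-hand side computes $HP^{\hat H}_*(A\rtimes H,B\rtimes H)$. ∎

### 6.3. Proof of Theorem C(2)

Let $H$ be a Hopf algebra. Composition with $\epsilon\otimes1$ gives an isomorphism
$$\mathcal D(Z,F(V))\cong\operatorname{Hom}_H(Z,V).\tag{9}$$
Its inverse sends $e$ to the map $z\mapsto z_{(1)}\otimes e(z_{(0)})$. By Lemma 6.1, each $C_n(\tilde A)$ is a free $H$-module. So the functor $V\mapsto\mathcal D(C_n(\tilde A),F(V))$ is exact.

Filter $C(\tilde k)$ as in Lemma 3.2, using the square-zero ideal $\ker\epsilon$. The proof of that lemma and (4) show that $X(\mathrm{gr}^q)$ is contractible for $q\ge1$. By exactness, $\operatorname{Hom}(X(\tilde A),X(\mathrm{Fil}^1))$ has a filtration with acyclic quotients. This filtration is complete, because $\mathrm{Fil}^q$ vanishes in degrees below $q-1$ and Hom is a product over the target degree. So this complex is acyclic, and we may replace $X(\tilde k)$ by $X(k)$ in (2).

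The cyclic object $C(k)$ is $F(k)$ tensored with the ordinary cyclic module of $\mathbb Q$. By Theorem 2.1, the projection $X(k)\to X^0(k)=F(k)$ is therefore a homotopy equivalence.

By (9) and Lemma 6.1,
$$\mathcal D(C_n(\tilde A),F(k))\cong\operatorname{Hom}_k((A\rtimes H)^{\otimes(n+1)},k).$$
After applying $\epsilon$ to the first factor, (8) becomes the ordinary flip. So we obtain the ordinary periodic cochain complex of $A\rtimes H$. ∎

## 7. Periodic Hopf-cyclic theory

Let $H$ be a Hopf algebra with bijective antipode in characteristic zero. Let $M$ be a stable anti-Yetter–Drinfeld module, right-left in part (1) below and left-left in part (2), as in [HKRS].

**Corollary 7.1.**

1. *Periodic Hopf-cyclic cohomology with coefficients in $M$ has a six-term exact sequence for every extension of $H$-module coalgebras that splits as $H$-modules. If $M$ is flat over $H$, it has one for every extension.*
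2. *Periodic Hopf-cyclic homology with coefficients in $M$ has a six-term exact sequence for every extension of $H$-comodule algebras that splits as comodules. If $M$ is coflat over $H$, it has one for every extension.*

*Proof.* (1) Module coalgebras are algebras in the opposite of the category of $H$-modules. The functor $V\mapsto M\otimes_HV$ is a cyclic trace between the opposite categories, with rotation
$$m\otimes v\otimes u\mapsto m_{(0)}\otimes u\otimes m_{(-1)}v.$$
The anti-Yetter–Drinfeld condition makes this well defined, coassociativity gives the first identity in (1), and stability gives $T=1$. The resulting cocyclic module is that of [HKRS]. Apply Theorem D and take the colimit over $\mathsf S$.

(2) In the same way, the cotensor product $V\mapsto V\,\square_HM$ is a cyclic trace on right comodules, with rotation $u\otimes v\otimes m\mapsto v_{(0)}\otimes u\otimes v_{(1)}m$. Apply Theorem D. A pro-isomorphism induces isomorphisms on $\varprojlim$ and $\varprojlim^1$, and hence on periodic homology by the Milnor sequence. ∎

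This is periodic excision without H-unitality, as predicted by Kaygun and Khalkhali [KK], in characteristic zero and under the hypotheses stated. In (1), the splitting is automatic under their assumption that the quotient coalgebra is projective. I make no claim in positive characteristic.

**Some hypothesis is necessary in Theorem D.** Let $\mathcal C$ be the category of $\mathbb Q[\mathbb Z]$-modules, let $F$ be coinvariants, and let $\tau$ be the flip. Let $E$ be the algebra of functions $\mathbb Z\to\mathbb Q$ that vanish near $-\infty$ and are constant near $+\infty$. Let $K$ be the ideal of finitely supported functions, so that $E/K=\mathbb Q$.

Both $K$ and $E$ are free modules of rank one, and both are directed unions of finite products of copies of $\mathbb Q$. So their Hochschild complexes are free resolutions of a free module of rank one. After taking coinvariants, the homology is $\mathbb Q$ in degree zero. The same holds for $E/K$. Thus all three periodic homologies are one-dimensional and even, and there is no six-term exact sequence.
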